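\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mbQ}{\mathbb{Q}}
\newcommand{\mbZ}{\mathbb{Z}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\msp}{\mathsf{p}}
\newcommand{\msq}{\mathsf{q}}

\title[Superrigid Fano 3-folds with small alpha invariant]{Birationally superrigid Fano 3-folds \\ with alpha invariant less than $1/2$}
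\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a birationally superrigid Fano $3$-fold whose alpha invariant is $10/21$.
This gives a negative answer, in the smallest possible dimension, to a question of Stibitz and Zhuang, and it settles the $3$-dimensional problem left open by Cheltsov, Sarikyan and Zhuang.
We also construct a Fano $3$-fold which is $G$-birationally superrigid for a group $G$ of order $7$ and is not K-polystable.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

In this paper a {\it Fano variety} is a complex projective variety $X$ with terminal singularities and ample anticanonical divisor.
Let $G$ be a finite group of automorphisms of $X$ with $\rank \Cl (X)^G = 1$.
Then $X$ is {\it $G$-birationally superrigid} if every $G$-equivariant birational map from $X$ to a $G$-Mori fiber space is an isomorphism.
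Its {\it alpha invariant} is
\[
\alpha_G (X) = \inf \{\, \lct (X; \Delta) \mid \text{$\Delta \sim_{\mbQ} -K_X$ is effective and $G$-invariant} \,\}.
\]
When $G$ is trivial we drop it from the notation.

Odaka and Okada \cite{OO}, and Kim, Okada and Won \cite[Conjecture 1.9]{KOW18}, conjectured that birational rigidity implies K-stability.
Stibitz and Zhuang \cite{SZ} proved that a birationally superrigid Fano variety with $\alpha (X) \ge 1/2$ is K-stable, and they asked whether $\alpha (X) > 1/2$ always holds \cite[Question 1.5]{SZ}.
The weak inequality is the first part of the following question, which also appears as \cite[Question 7.2.1]{KOW23} and \cite[Question 81]{DGO}.

\begin{Question}[{\cite[Section 1]{CSZ}}] \label{question}
\
\begin{enumerate}
\item Does every birationally superrigid Fano variety satisfy $\alpha (X) \ge 1/2$?
\item Does every $G$-birationally superrigid Fano variety satisfy $\alpha_G (X) \ge 1/2$?
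\end{enumerate}
\end{Question}

Cheltsov, Sarikyan and Zhuang \cite{CSZ} found birationally superrigid Fano varieties, of growing dimension, whose alpha invariants approach $1/2$ from above.
They also showed that (2) fails in high dimensions, and noted that $\alpha_G (X) \ge 2/3$ in dimension $2$.
They left (2) open in dimension $3$, where they expected a positive answer.
That expectation agrees with the case $X = \mbP^3$ discussed in \cite{CSZ}.
It also agrees with the main result of \cite{KOW23}: every quasi-smooth Fano $3$-fold weighted hypersurface of index $1$ has $\alpha (X) \ge 1/2$.

We show that both parts of Question \ref{question} have a negative answer in dimension $3$.

\begin{Thm} \label{mainthm1}
The hypersurface
\[
X_{21} = \big( x (w^2 - u^{20} + x^{20}) + y^7 + z^3 = 0 \big) \subset \mbP (1_x, 1_u, 3_y, 7_z, 10_w)
\]
is a birationally superrigid Fano $3$-fold.
Its class group is generated by the anticanonical class, and $\alpha (X_{21}) = 10/21$.
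\end{Thm}

Once a group is allowed, the link with K-stability breaks down as well.
The natural property to expect in the equivariant setting is K-polystability, since $\mbP^3$ is $G$-birationally superrigid for suitable $G$.

\begin{Thm} \label{mainthm2}
Let $G = \boldsymbol{\mu}_7$ act on the hypersurface
\[
X_7 = \big( x (w^2 + t^3 + x^6) + y^7 + z^7 = 0 \big) \subset \mbP (1_x, 1_y, 1_z, 2_t, 3_w)
\]
by scaling $z$.
Then $X_7$ is a $G$-birationally superrigid Fano $3$-fold with $\alpha_G (X_7) \le 2/7$, and it is not K-polystable.
\end{Thm}

By \cite{Berman}, $X_7$ therefore carries no K\"ahler--Einstein metric.
It also has a form which is birationally superrigid over $\mbQ$ (Remark \ref{rem:Q}).
The variety $X_7$ is not $\mbQ$-factorial, so Theorem \ref{mainthm2} does not decide the original conjecture for complex $3$-folds.
That conjecture is known for quasi-smooth weighted complete intersections; see \cite{Oka26}.

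It was observed in \cite{KOW23} and \cite{CSZ} that, on a hypersurface $x w^2 + f = 0$, the divisor $D = (x = 0)$ can have log canonical threshold close to $1/2$.
In our examples $D$ is singular along a whole curve, and this brings the threshold below $1/2$.
The price is that the $3$-fold acquires points of type $cA_2$ or $cA_6$ on this curve.
Birational rigidity of weighted hypersurfaces with compound Du Val points has been studied by means of local inequalities in \cite{KOPP}, \cite{KOP} and \cite{CCO}.
We do not use those inequalities.
We exclude the $cA$ points by restricting to surfaces that contain the singular curve of $D$.

The other centers are treated by known methods.
For smooth points we use the isolating classes of Corti, Pukhlikov and Reid \cite{CPR}.
For quotient points we test against a family of curves sweeping out a surface, as in \cite{CP} and \cite[Section 2.1]{Oka19}.

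\section{Methods of exclusion} \label{sec:methods}

\subsection{Singularities of pairs}

A pair is {\it canonical} if every exceptional divisor over it has non-negative discrepancy.
A {\it non-canonical center} is the center of an exceptional divisor of negative discrepancy.
A linear system is {\it movable} if it has no fixed component.

\begin{Thm}[Noether--Fano inequality; {\cite[Theorem 4.2]{Co95}, \cite[Chapter 3]{CS}}] \label{thm:NF}
Let $X$ be a Fano variety with $\rank \Cl (X)^G = 1$.
Suppose that $(X, \lambda \mcM)$ is canonical whenever $\mcM$ is a $G$-invariant movable linear system and $\lambda \mcM \sim_{\mbQ} -K_X$.
Then $X$ is $G$-birationally superrigid.
\end{Thm}

We use the following standard facts, in which $\Delta$ is an effective $\mbQ$-Cartier $\mbQ$-divisor on a terminal $3$-fold $X$.
\begin{itemize}
\item[(F1)] Let $\msp \in X$ be smooth.
If $\mult_{\msp} \Delta \le 1$, then $(X, \Delta)$ is canonical near $\msp$ \cite[3.14]{Kol}.
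In particular $\lct_{\msp} (X; \Delta) \ge 1/\mult_{\msp} \Delta$.
\item[(F2)] Let $\mcM$ be movable.
If a smooth point $\msp$ is a non-canonical center of $(X, \frac{1}{n} \mcM)$, then $\mult_{\msp} (M_1 \cdot M_2) > 4 n^2$ for general $M_1, M_2 \in \mcM$ \cite[Corollary 3.4]{Co00}.
\item[(F3)] Let $\msp$ be a smooth point of a surface $S$ and of a curve $F \subset S$.
Let $B = \mu F + B'$, where $0 \le \mu \le 1$ and $B'$ is effective and does not contain $F$.
If $(B' \cdot F)_{\msp} \le 1$, then $(S, B)$ is log canonical at $\msp$ \cite[Theorem 5.50]{KM}.
\end{itemize}

\begin{Lem} \label{lem:section}
Let $T$ be a surface through $\msq \in X$ which is normal and Cartier near $\msq$ and is not a component of $\Delta$.
If $(T, \Delta|_T)$ is log canonical at $\msq$, then $(X, \Delta)$ is log canonical at $\msq$, and the point $\msq$ is not a non-canonical center of $(X, \Delta)$.
\end{Lem}

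\begin{proof}
The pair $(X, T + \Delta)$ is log canonical near $\msq$ by inversion of adjunction \cite{Kawakita}.
A divisor $E$ with center $\msq$ has $\ord_E T \ge 1$.
Hence $a (E; X, \Delta) = a (E; X, T + \Delta) + \ord_E T \ge 0$.
\end{proof}

Let $\msp \in X$ be a terminal quotient point of type $\frac{1}{r} (1, a, r-a)$.
Kawamata \cite{Kawamata} proved that the weighted blowup with weights $\frac{1}{r} (1, a, r-a)$ is the only extremal divisorial contraction from a terminal $3$-fold whose center contains $\msp$.
We write $E_{\msp}$ for its exceptional divisor.
The following consequence is well known.

\begin{Lem} \label{lem:quot}
Suppose that $\Delta$ has coefficients at most $1$ and $\ord_{E_{\msp}} \Delta \le 1/r$.
Then $(X, \Delta)$ is canonical near $\msp$.
\end{Lem}

\begin{proof}
Otherwise the canonical threshold $c$ of $\Delta$ at $\msp$ is less than $1$.
After shrinking $X$, we may assume that $X$ is $\mbQ$-factorial, that $(X, c \Delta)$ is canonical and klt, and that the centers of its finitely many crepant exceptional divisors all contain $\msp$.
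Take a $\mbQ$-factorial terminalization $W \to X$ of this pair and run the $K_W$-MMP over $X$.
It ends with $X$, and its last step contracts a crepant divisor.
By Kawamata's theorem this divisor is $E_{\msp}$.
Thus $c \ord_{E_{\msp}} \Delta = 1/r$, a contradiction.
\end{proof}

\subsection{Common features of the two hypersurfaces}

Let $X$ be $X_{21}$ or $X_7$.
Its equation has the form $x s + g (y, z) = 0$, where
\[
(s, g) =
\begin{cases}
(w^2 - u^{20} + x^{20}, \ y^7 + z^3) & \text{for $X_{21}$}, \\
(w^2 + t^3 + x^6, \ y^7 + z^7) & \text{for $X_7$}.
\end{cases}
\]
We denote the coordinate points by $\msp_x, \msp_t, \msp_w$ and so on, and we put
\[
D = (x = 0) \cap X, \qquad C = (x = y = z = 0) \subset D.
\]

The partial derivatives show that the affine cone over $X$ is singular exactly along $x = y = z = s = 0$.
At the corresponding points of $X$, the functions $x, s, y, z$ (dehomogenized) are analytic coordinates of the ambient space.
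These points are therefore isolated $cA$ singularities.
The remaining singularities are the terminal quotient points listed in Sections \ref{sec:21} and \ref{sec:7}.
Hence $X$ is a Fano $3$-fold, and by adjunction $A := -K_X$ is the class of $\mathcal{O}_X (1)$.
The cone is normal, so every member of $|n A|$ is cut out by a polynomial of degree $n$.

Near a point of $C$ with $s \ne 0$ we have $x = -g/s$.
There $y, z$ are part of a system of orbifold coordinates of $X$, and $D$ is given by $g (y, z) = 0$.

\begin{Lem} \label{lem:class}
The components of $D$ generate $\Cl (X)$.
\end{Lem}

\begin{proof}
The complement $U = X \setminus D$ is the smooth affine hypersurface
\[
w^2 - u^{20} + y^7 + z^3 = -1 \quad \text{or} \quad w^2 + t^3 + y^7 + z^7 = -1.
\]
This is the Milnor fiber of an isolated weighted homogeneous singularity, so it is homotopy equivalent to a bouquet of $3$-spheres \cite{Milnor}.
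By the Kummer sequence, $\Pic (U)/m$ embeds into $H^2 (U, \mbZ/m) = 0$ for every $m \ge 1$.
A resolution $\tilde{X}$ of $X$ has $H^1 (\mathcal{O}_{\tilde{X}}) = 0$, so $\Pic (\tilde{X})$ and its quotient $\Pic (U)$ are finitely generated.
It follows that $\Pic (U) = 0$.
\end{proof}

\begin{Lem}[cf.\ \cite{CPR}] \label{lem:isol}
Let $\msp \in X$ be a smooth point which is an isolated base point of a subsystem of $|m A|$.
If $M_1 \in |n_1 A|$ and $M_2 \in |n_2 A|$ have no common component, then
\[
\mult_{\msp} (M_1 \cdot M_2) \le m n_1 n_2 A^3.
\]
\end{Lem}

\begin{proof}
Let $Z$ be the part of the cycle $M_1 \cdot M_2$ consisting of the components through $\msp$.
A general member $H$ of the subsystem contains none of them.
Thus $\mult_{\msp} Z \le H \cdot Z \le H \cdot M_1 \cdot M_2$.
\end{proof}

\section{The hypersurface of degree $21$} \label{sec:21}

Theorem \ref{mainthm1} is the combination of Theorems \ref{thm:21rigid} and \ref{thm:21alpha} below.
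The data of $X = X_{21}$ are as follows.
\begin{itemize}
\item $X \subset \mbP (1_x, 1_u, 3_y, 7_z, 10_w)$ and $A^3 = 1/10$.
\item $C \cong \mbP (1, 10)$ and $A \cdot C = 1/10$.
\item $\msp_w$ is of type $\frac{1}{10} (1, 3, 7)$, with orbifold coordinates $u, y, z$.
\item The other singular points are $\msq_{\pm} = (0\!:\!1\!:\!0\!:\!0\!:\!\pm 1)$, of type $cA_2$.
\end{itemize}
Since $y^7 + z^3$ is irreducible, $D$ is prime.
Lemma \ref{lem:class} gives $\Cl (X) = \mbZ A$.
In particular $X$ is $\mbQ$-factorial, every member of the pencil $|A|$ is prime, and $\frac{1}{n} M$ has coefficients at most $1$ for every $M \in |n A|$.

\subsection{Birational superrigidity}

\begin{Lem} \label{lem:21smooth}
Let $\msp \in X$ be a smooth point and let $S \in |A|$ pass through $\msp$.
If $M \in |n A|$ does not contain $S$, then $\mult_{\msp} M \le n$.
\end{Lem}

\begin{proof}
We have $\mult_{\msp} M \le \mult_{\msp} (M \cdot S)$ and $10 A^3 = 1$.
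By Lemma \ref{lem:isol}, it is enough to isolate $\msp$ by polynomials of degree $10$.

Suppose that some $\ell \in \{x, u\}$ does not vanish at $\msp$, and normalize so that $\ell (\msp) = 1$.
We take the polynomials $\ell^{10 - a} (\xi - \xi (\msp) \ell^a)$, where $\xi$ runs over the other coordinates and $a = \deg \xi$.

Otherwise $x = u = 0$ at $\msp$.
Then $y z \ne 0$ at $\msp$, because $\msp \ne \msp_w$.
We take $x y^3$, $u y^3$ and $w - \kappa y z$, with $\kappa \in \mbC$ chosen so that the last one vanishes at $\msp$.
\end{proof}

\begin{Lem} \label{lem:21quot}
If $M \in |n A|$ does not contain $D$, then $(X, \frac{1}{n} M)$ is canonical near $\msp_w$.
\end{Lem}

\begin{proof}
Let $f (x, u, y, z, w)$ be the equation of $M$.
On the orbifold chart $w = 1$ it becomes a power series in $u, y, z$.
Its order with respect to the weights $(1, 3, 7)$ is $m = 10 \ord_{E_{\msp_w}} M$.

Choose a general triple $(u_0, y_0, z_0)$ with $y_0^7 + z_0^3 = 0$, and consider the curve
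\[
\tau \mapsto (0, \tau u_0, \tau^3 y_0, \tau^7 z_0, 1).
\]
Such curves sweep out $D$.
So the restriction of $f$ to this curve is a non-zero polynomial in $\tau$ of degree at most $n$.
It vanishes to order at least $m$ at $\tau = 0$.
Hence $m \le n$, and Lemma \ref{lem:quot} applies.
\end{proof}

\begin{Lem} \label{lem:21cA}
If $M \in |n A|$ does not contain $D$, then $(X, \frac{1}{n} M)$ is log canonical at $\msq_{\pm}$, and neither point is a non-canonical center.
\end{Lem}

\begin{proof}
Let $T = (y = \lambda x u^2) \cap X$ for a general $\lambda \in \mbC$.
This is the surface
\[
x s' + z^3 = 0, \qquad s' = s + \lambda^7 x^6 u^{14},
\]
in $\mbP (1, 1, 7, 10)$.
It has $A_2$ points at $\msq_{\pm}$ and is quasi-smooth at all other points of $C$.
Write
\[
\tfrac{1}{n} M|_T = \mu C + \Omega,
\]
where $\Omega$ is effective and does not contain $C$.

We claim that $\mu \le 1$.
Put $u = 1$.
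The completed local ring of $X$ at the generic point of $C$ is $\mbC (w) [[y, z]]$, and we expand the equation of $M$ there as $f = \sum c_{ij} y^i z^j$.
The divisor $D$ is parametrized by $x = 0$, $y = - \tau^3$, $z = \tau^7$.
The polynomial $f (0, 1, -\tau^3, \tau^7, w)$ is non-zero and has degree at most $n$ in $\tau$.
Thus $c_{ij} \ne 0$ for some $(i, j)$ with $3 i + 7 j \le n$, and so
\[
m := \min \{\, 3 i + j \mid c_{ij} \ne 0 \,\} \le n.
\]
On $T$, the function $z$ is a uniformizer along $C$, and $y = - \lambda z^3/(w^2 - 1) + O (z^4)$.
Therefore
\[
f|_T = z^m \sum_{3 i + j = m} c_{ij} \left( \frac{- \lambda}{w^2 - 1} \right)^i + O (z^{m+1}).
\]
The sum is a non-zero polynomial in $\lambda$, so it does not vanish for general $\lambda$.
This gives $\mu = m/n \le 1$.

The divisor of $x$ on $T$ is $3 C$, so that $C^2 = \frac{1}{3} A \cdot C = 1/30$.
Hence
\[
\Omega \cdot C = \frac{1}{10} - \frac{\mu}{30} \le \frac{1}{10}.
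\]
Near $\msq_{\pm}$ the surface $T$ is the quotient $\mbA^2_{\xi, \eta}/\boldsymbol{\mu}_3$, with $x = \xi^3$, $s' = - \eta^3$ and $z = \xi \eta$.
The curve $C$ pulls back to $(\xi = 0)$.
The pullback of $\Omega$ meets this line at the origin with multiplicity $3 (\Omega \cdot C)_{\msq_{\pm}} \le 3/10$.
By (F3) the pair is log canonical on the cover, which is \'etale in codimension $1$.
So $(T, \frac{1}{n} M|_T)$ is log canonical at $\msq_{\pm}$, and we conclude by Lemma \ref{lem:section}.
\end{proof}

\begin{Thm} \label{thm:21rigid}
The Fano $3$-fold $X_{21}$ is birationally superrigid.
\end{Thm}

\begin{proof}
Let $\mcM \subset |n A|$ be movable, and suppose that $Z$ is a non-canonical center of $(X, \frac{1}{n} \mcM)$.
Then $Z$ is a non-canonical center of $(X, \frac{1}{n} M)$ for every $M \in \mcM$.
A general $M$ does not contain $D$, so $Z$ is not a singular point of $X$ by Lemmas \ref{lem:21quot} and \ref{lem:21cA}.
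Thus $Z$ contains a smooth point $\msp$.
Fix $S \in |A|$ through $\msp$.
A general $M$ does not contain $S$, and Lemma \ref{lem:21smooth} contradicts (F1).
The assertion now follows from Theorem \ref{thm:NF}.
\end{proof}

\subsection{The alpha invariant}

\begin{Thm} \label{thm:21alpha}
We have $\alpha (X_{21}) = \lct (X_{21}; D) = 10/21$.
\end{Thm}

\begin{proof}
The surface $D$ is smooth outside $C$.
Along $C \setminus \{\msq_{\pm}\}$ it is given by $y^7 + z^3 = 0$ in orbifold coordinates.
Its log canonical threshold there is
\[
c = \frac{1}{7} + \frac{1}{3} = \frac{10}{21}.
\]
This already shows that $\alpha (X) \le 10/21$.

We check that $(X, c D)$ is log canonical at $\msq_{\pm}$.
Since $D \le \dv (g)$, it suffices to show that $(V, c \dv (g))$ is log canonical, where $V = (x s + g = 0) \subset \mbA^4$.
The projection $V \to \mbA^2_{y, z}$ is a flat family of nodal curves.
Let $W \to \mbA^2$ be a log resolution of $\dv (g)$ obtained by blowing up over the origin, and let $\Sigma \subset W$ be the reduced total transform of $\dv (g)$.
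As $(\mbA^2, c \dv (g))$ is log canonical, its crepant pullback to $W$ has boundary at most $\Sigma$.
The relative dualizing sheaf commutes with base change.
So it is enough that $V \times_{\mbA^2} W$, with the pullback of $\Sigma$ as boundary, be log canonical.
Near a node of a fiber this pair is $(x s = y_1^a y_2^b)$ with boundary $\dv (y_1 y_2)$, or $(x s = y_1^a)$ with boundary $\dv (y_1)$.
These are toric varieties with reduced invariant boundaries, hence log canonical.
Elsewhere the pair has simple normal crossings.
Thus $\lct (X; D) = c$.

Now let $M \in |n A|$ be a prime divisor other than $D$.
We show that $\lct (X; \frac{1}{n} M) \ge 1/2$.
At the singular points of $X$ this follows from Lemmas \ref{lem:21quot} and \ref{lem:21cA}.
At smooth points it follows from Lemma \ref{lem:21smooth} and (F1) when $n \ge 2$.
When $n = 1$, we have $M = (u = \lambda x) \cap X$ for some $\lambda \in \mbC$.
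On the chart $x = 1$ this is the surface $w^2 + y^7 + z^3 + 1 - \lambda^{20} = 0$, whose points have multiplicity at most $2$.
Along $x = 0$ it is smooth away from $\msp_w$.
So (F1) applies again.

Every effective $\mbQ$-divisor $\Delta \sim_{\mbQ} A$ is a convex combination of $D$ and such divisors $\frac{1}{n} M$.
Hence $(X, c \Delta)$ is log canonical.
\end{proof}

\section{The hypersurface of degree $7$} \label{sec:7}

Theorem \ref{mainthm2} is the combination of Theorems \ref{thm:7rigid} and \ref{thm:7K} below.
The data of $X = X_7$ are as follows.
\begin{itemize}
\item $X \subset \mbP (1_x, 1_y, 1_z, 2_t, 3_w)$ and $A^3 = 7/6$.
\item $C \cong \mbP (2, 3)$ and $A \cdot C = 1/6$.
\item $\msp_t$ is of type $\frac{1}{2} (1, 1, 1)$, with orbifold coordinates $y, z, w$.
\item $\msp_w$ is of type $\frac{1}{3} (1, 1, 2)$, with orbifold coordinates $y, z, t$.
\item The only other singular point is $\msq = (0\!:\!0\!:\!0\!:\!-1\!:\!1)$, of type $cA_6$.
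\end{itemize}
The divisor $D$ has the seven components
\[
D_{\varepsilon} = (x = z - \varepsilon y = 0) \cong \mbP (1_y, 2_t, 3_w), \qquad \varepsilon^7 = -1.
\]
The group $G$ permutes them transitively, so $\rank \Cl (X)^G = 1$ by Lemma \ref{lem:class}.
For $a, b \in \mbC$ we put
\[
\Gamma_{a, b} = \big( y - a x = z - b x = w^2 + t^3 + (1 + a^7 + b^7) x^6 = 0 \big) \subset X.
\]
This is an irreducible curve through $\msq$ with $A \cdot \Gamma_{a, b} = 1$.
We write $\Gamma = \Gamma_{0, 0}$.

\subsection{Equivariant superrigidity}

In the next three lemmas, $\mcM \subset |n A|$ is a movable linear system, which need not be $G$-invariant.
We let $M = (f = 0)$ be a general member.
It is reduced and contains no $D_{\varepsilon}$.

\begin{Lem} \label{lem:7D}
We have $\mult_{\msp} M \le n$ at every smooth point $\msp$ of $X$ lying on $D$.
Moreover $(X, \frac{1}{n} M)$ is canonical near every point of $D \setminus \{\msq\}$.
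\end{Lem}

\begin{proof}
The affine cone over $D_{\varepsilon}$ is $\mbA^3_{y, t, w}$, and $f$ restricts to a non-zero polynomial on it of weighted degree $n$.
This polynomial vanishes to order at most $n$ at any point of $\mbA^3$.
Near a smooth point of $X$ the affine cone is a $\mbC^*$-bundle over $X$, so the first assertion follows.
By (F1) the pair is canonical near such a point.

In the orbifold coordinates at $\msp_t$ and at $\msp_w$, the surface $D_{\varepsilon}$ is the plane $z = \varepsilon y$.
This plane is homogeneous for the weights of the Kawamata blowup.
A monomial $y^i t^j w^k$ of degree $n$ has weight $(i + k)/2 \le n/2$ at $\msp_t$, and weight $(i + 2 j)/3 \le n/3$ at $\msp_w$.
Restriction to the plane cannot decrease the weighted order of $f$.
Hence $\ord_{E_{\msp_t}} M \le n/2$ and $\ord_{E_{\msp_w}} M \le n/3$, and Lemma \ref{lem:quot} applies.
\end{proof}

\begin{Lem} \label{lem:7rest}
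Every curve $Z \subset X$ satisfies $\mult_Z \mcM \le n$.
The pair $(X, \frac{1}{n} \mcM)$ has no non-canonical center other than possibly $\msq$.
\end{Lem}

\begin{proof}
Suppose that $\mult_Z \mcM > n$.
By Lemma \ref{lem:7D} and the ampleness of $D$, we have $Z \cap D = \{\msq\}$.
In particular $A$ is Cartier along $Z$.
For general $M_1, M_2 \in \mcM$ we have
\[
n^2 (A \cdot Z) < A \cdot M_1 \cdot M_2 = \tfrac{7}{6} n^2,
\]
so $A \cdot Z = 1$.
On the normalization of $Z$, the coordinates $x, y, z$ are sections of a line bundle of degree $1$.
They have a common zero, and $x$ is not identically zero.
Thus $y = a x$ and $z = b x$ on $Z$ for some $a, b \in \mbC$, which means that $Z = \Gamma_{a, b}$.

Fix $\varepsilon$ with $\varepsilon^7 = -1$.
On the hyperplane $z - b x = \varepsilon (y - a x)$, the equation of $X$ becomes $x (w^2 + t^3 + \phi (x, y)) = 0$ for a sextic form $\phi$.
The second factor defines an irreducible surface $S \supset Z$ with $A^2 \cdot S = 1$.
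A general $M \in \mcM$ does not contain $S$, and therefore
\[
n = A \cdot M \cdot S \ge (\mult_Z M) (A \cdot Z) > n.
\]
This contradiction proves the first assertion.
By (F1), no curve is a non-canonical center.

In view of Lemma \ref{lem:7D}, it remains to consider a point $\msp = (1\!:\!a\!:\!b\!:\!c\!:\!d)$ outside $D$.
It is isolated by the polynomials
\[
x^2 (y - a x), \quad x^2 (z - b x), \quad x (t - c x^2), \quad w - d x^3
\]
of degree $3$.
Lemma \ref{lem:isol} gives $\mult_{\msp} (M_1 \cdot M_2) \le \frac{7}{2} n^2$, and (F2) excludes $\msp$.
\end{proof}

\begin{Lem} \label{lem:7cA}
The point $\msq$ is not a non-canonical center of $(X, \frac{1}{n} \mcM)$.
\end{Lem}

\begin{proof}
Let $T = (z = \lambda y) \cap X$ for a general $\lambda \in \mbC$.
This is the surface
\[
x s + (1 + \lambda^7) y^7 = 0
\]
in $\mbP (1, 1, 2, 3)$.
It has an $A_6$ point at $\msq$ and is quasi-smooth elsewhere.
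By Lemma \ref{lem:section}, it suffices to show that $(T, \frac{1}{n} M|_T)$ is log canonical at $\msq$.

We first note that $\frac{1}{n} M|_T$ has coefficients at most $1$.
The base locus of the pencil in which $T$ moves is $C \cup \Gamma$, and $y, z$ are regular parameters at the generic points of both curves.
So $C$ and $\Gamma$ appear in $M|_T$ with coefficients $\mult_C M$ and $\mult_{\Gamma} M$.
These are at most $n$ by Lemma \ref{lem:7rest}.
Every other component has coefficient $1$, by Bertini's theorem applied to the reduced surface $M$.

Let $\pi \colon \tilde{T} \to T$ be the minimal resolution of the point $\msq$.
It is crepant.
Let $E_0$ and $E_7$ be the proper transforms of $\Gamma$ and $C$.
We number the exceptional $(-2)$-curves so that $E_0, E_1, \dots, E_7$ is a chain.
Then
\[
\pi^* \dv (y) = \sum_{i=0}^7 E_i, \qquad \pi^* \dv (x) = \sum_{i=0}^7 i E_i.
\]
Intersecting the first equality with $E_0$ and $E_7$, we find $E_0^2 = 0$ and $E_7^2 = -5/6$.
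Write
\[
B := \pi^* \big( \tfrac{1}{n} M|_T \big) = \Omega + \sum_{i=0}^7 (1 - d_i) E_i,
\]
where $\Omega$ is effective and contains no $E_i$.
We have $d_i \le 1$ for all $i$, and we have shown that $d_0, d_7 \ge 0$.
Since $B \equiv \pi^* \dv (y)$, we have $\Omega \equiv \sum d_i E_i$.
Hence
\[
0 \le \Omega \cdot E_i = d_{i-1} - 2 d_i + d_{i+1} \quad (1 \le i \le 6), \qquad
0 \le \Omega \cdot E_7 = d_6 - \tfrac{5}{6} d_7.
\]
So the differences $d_{i+1} - d_i$ are non-decreasing in $i$, and the last one is at most $d_7/6$.
It follows that
\begin{equation} \label{eq:d}
d_{i+1} - d_i \le \frac{d_7}{6} \quad \text{and} \quad d_i \ge \frac{i-1}{6} d_7 \ge 0 \qquad (1 \le i \le 6).
\end{equation}
In particular all coefficients of $B$ are at most $1$.

Let $\msp \in E_1 \cup \dots \cup E_6$.
We verify the hypothesis of (F3) at $\msp$ for a suitable curve $F$.
There are three cases.

Suppose that $\msp = E_6 \cap E_7$.
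We take $F = E_7$ and obtain
\[
(B' \cdot F)_{\msp} \le \Omega \cdot E_7 + (1 - d_6) = 1 - \tfrac{5}{6} d_7 \le 1.
\]

Suppose that $\msp \in E_i \setminus E_{i+1}$ with $2 \le i \le 6$.
We take $F = E_i$.
By \eqref{eq:d},
\[
(B' \cdot F)_{\msp} \le \Omega \cdot E_i + (1 - d_{i-1}) = 1 - d_i + (d_{i+1} - d_i) \le 1 - \frac{i-2}{6} d_7 \le 1.
\]

Finally suppose that $\msp \in E_1 \setminus E_2$.
The function $y/x$ is an affine coordinate on $E_1 \setminus E_2$.
Let $\kappa$ be its value at $\msp$, and let $F$ be the proper transform of $\Gamma_{\kappa, \lambda \kappa}$.
Then $\msp \in F$ and
\[
\pi^* \dv (y - \kappa x) = F + E_1 + \dots + E_7,
\]
so that $F \equiv E_0$.
Thus $F \cdot E_1 = 1$, which shows that $F$ is smooth at $\msp$.
Since $F^2 = 0$, we get
\[
(B' \cdot F)_{\msp} \le B' \cdot F = B \cdot F = 1.
\]

Hence $(\tilde{T}, B)$ is log canonical along $\pi^{-1} (\msq)$, as required.
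\end{proof}

\begin{Thm} \label{thm:7rigid}
The Fano $3$-fold $X_7$ is $G$-birationally superrigid, and $\alpha_G (X_7) \le 2/7$.
\end{Thm}

\begin{proof}
Let $\mcM$ be a $G$-invariant movable linear system with $\lambda \mcM \sim_{\mbQ} A$.
For a suitable $k \ge 1$, the sums of $k$ members of $\mcM$ span a movable subsystem of some $|n A|$.
Its order along any divisor over $X$ is $k$ times that of $\mcM$.
Lemmas \ref{lem:7rest} and \ref{lem:7cA}, applied to this subsystem, show that $(X, \lambda \mcM)$ is canonical.
Theorem \ref{thm:NF} gives the first assertion.

The divisor $D \in |A|$ is $G$-invariant and has multiplicity $7$ along $C$.
Blowing up the generic point of $C$ shows that $\lct (X; D) \le 2/7$.
\end{proof}

\begin{Rem} \label{rem:Q}
Replacing $z^7$ by $2 z^7$ gives a variety over $\mbQ$ which becomes isomorphic to $X_7$ over $\mbC$.
The Galois group permutes the seven components of $D$ transitively, so the class group over $\mbQ$ has rank $1$.
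Lemmas \ref{lem:7rest} and \ref{lem:7cA} do not involve the action of $G$.
Hence the Noether--Fano inequality over $\mbQ$ shows that this $3$-fold is birationally superrigid over $\mbQ$.
\end{Rem}

\subsection{Failure of K-polystability}

If a Fano variety is K-polystable, then every normal test configuration with vanishing Donaldson--Futaki invariant is a product.
Let $h_k$ and $w_k$ be the dimension and the total weight of the degree $k$ part of the coordinate ring of the central fiber.
Up to a non-zero factor, the Donaldson--Futaki invariant is the coefficient of $k^{-1}$ in the expansion of $w_k/(k h_k)$; see \cite{Don}.

\begin{Thm} \label{thm:7K}
The Fano $3$-fold $X_7$ is not K-polystable.
\end{Thm}

\begin{proof}
Consider the family
\[
\mathcal{X} = \big( x (w^2 + t^3) + y^7 + z^7 + \tau^{42} x^7 = 0 \big) \subset \mbP (1, 1, 1, 2, 3) \times \mbA^1_{\tau}.
\]
Let $\mbC^*$ act on $x, y, z, t, w, \tau$ with weights $7, 1, 1, 0, 0, -1$.
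The equation has weight $7$, so $\mathcal{X}$ is a test configuration for $(X, A)$.
The central fiber $X_0$ is singular exactly at the four points $\msp_t, \msp_w, \msq, \msp_x$.
Thus $X_0$ and $\mathcal{X}$ are normal.
Since $X$ has only three singular points, $\mathcal{X}$ is not a product.

The coordinate ring of $X_0$, graded by degree and by weight, has Hilbert series
\[
H (p, q) = \frac{1 - p^7 q^7}{(1 - p q^7) (1 - p q)^2 (1 - p^2) (1 - p^3)}.
\]
We have $\sum h_k p^k = H (p, 1)$.
Differentiating at $q = 1$ gives
\[
\sum w_k p^k = H (p, 1) \left( \frac{9 p}{1 - p} - \frac{7 p^7}{1 - p^7} \right).
\]
Put $p = e^{-\epsilon}$.
Then $H (p, 1) = \frac{7}{6} (\epsilon^{-4} + \frac{1}{2} \epsilon^{-3} + \cdots)$, and the expression in parentheses is $8 \epsilon^{-1} - 1 + \cdots$.
Their product is $\frac{7}{6} (8 \epsilon^{-5} + 3 \epsilon^{-4} + \cdots)$.
Both generating functions have at most simple poles away from $p = 1$.
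Therefore
\[
h_k = \frac{7}{6} \left( \frac{k^3}{6} + \frac{k^2}{4} \right) + O (k), \qquad
w_k = \frac{7}{6} \left( \frac{k^4}{3} + \frac{k^3}{2} \right) + O (k^2).
\]
So $w_k/(k h_k) = 2 + O (k^{-2})$, and the Donaldson--Futaki invariant of $\mathcal{X}$ vanishes.
\end{proof}

\section{Remaining questions} \label{sec:questions}

Terminal Fano $3$-folds form a bounded family, so their alpha invariants have a positive lower bound.
By Theorem \ref{mainthm1}, the best such bound for birationally superrigid $3$-folds is at most $10/21$.

\begin{Question}
What is the infimum of $\alpha (X)$ over all birationally superrigid Fano $3$-folds?
Are all of these $3$-folds K-stable?
\end{Question}

Both of our examples have $cA$ points on the curve along which $D$ is singular.

\begin{Question}
Does Question \ref{question} have a positive answer for Fano $3$-folds with only terminal quotient singularities?
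\end{Question}

\end{document}
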